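\documentclass[10pt,leqno]{amsart}
\usepackage{amssymb,amsthm,amsmath,tikz,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Mod}{\operatorname{Mod}}

\begin{document}
\title{A short presentation of the spin mapping class groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
For $g\ge5$, the even and the odd spin mapping class group of a closed surface are each the quotient of the Artin group of a tree with $2g+1$ vertices by four explicit relations. The generators are Dehn twists. For $g\ge8$, the stabilizer of any $r$-spin structure has a presentation of the same kind with five extra relations.
\end{abstract}
\maketitle

\section{Introduction}

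The mapping class group of a closed oriented surface $\Sigma_g$ permutes its spin structures in two orbits, the even and the odd one. The stabilizer $\Mod(\Sigma_g)[\phi]$ of a spin structure $\phi$ is accordingly called the even or the odd \emph{spin mapping class group}. More generally, $\phi$ may be an $r$-spin structure, for any divisor $r$ of $2g-2$.

These stabilizers occur as monodromy groups in algebraic and flat geometry \cite{Sa,CS2}, and their homology has been studied by Harer \cite{Har}, Randal-Williams \cite{RW} and Sierra \cite{Si}. Generating sets are due to Hirose \cite{Hi}, Salter \cite{Sa}, Calderon--Salter \cite{CS2,CS} and Hamenst\"adt \cite{Ham}. Less is known about relations. Bianchi \cite{Bi} found a finite presentation of the even spin mapping class group for $g\ge3$. For $g\ge4$ it has $3g-2$ Dehn twist generators and, besides commutation and braid relations, a list of relations whose length grows quadratically with $g$. The odd group of genus $2$ is presented in \cite{poly}.

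For the full mapping class group, Wajnryb \cite{Wa} needs only $2g+1$ twists and three extra relations, which Matsumoto \cite{Ma} rewrote in terms of Garside elements. Our main result is the analogue for both spin mapping class groups. We write $x*y=xyx^{-1}$, and $\Delta(\cdot)$ for the Garside element of a set of generators of finite type.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=.95]
\draw (1,0)--(8.5,0) (9.5,0)--(10,0) (6,0)--(6,.8) (2,0)--(2,1.6);
\node at (9,0) {$\cdots$};
\foreach \i in {1,...,8} {\fill (\i,0) circle (2pt) node[below] {$a_{\i}$};}
\fill (10,0) circle (2pt) node[below] {$a_{2g-2}$};
\fill (6,.8) circle (2pt) node[right] {$a_0$};
\fill (2,.8) circle (2pt) node[right] {$b_1$};
\fill (2,1.6) circle (2pt) node[right] {$b_2$};
\end{tikzpicture}
\caption{The tree $T_{g,2}$. In $T_{g,4}$, the vertex $b_1$ is joined to $a_4$ instead of $a_2$.}
\label{fig:tree}
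\end{figure}

\begin{theoremA}[see Theorems \ref{thm:main} and \ref{thm:closed}]
Let $g\ge5$ and let $\phi$ be a spin structure. Put $j=2$ if $\operatorname{Arf}(\phi)\equiv\lfloor g/2\rfloor\pmod 2$, and $j=4$ otherwise. For the surface with one boundary component, $\Mod(\Sigma_g^1)[\phi]$ has a presentation whose generators are $2g+1$ Dehn twists, indexed by the vertices of the tree $T_{g,j}$ of Figure \ref{fig:tree}, and whose relations are:
\begin{enumerate}
\item[(S1)] adjacent generators satisfy the braid relation, and the others commute;
\item[(S2)] $[\,b_1,\ \Delta(a_{j-1},\dots,a_7)*a_0\,]=1$;
\item[(S3)] $\Delta(a_0,a_1,\dots,a_6)^2=\Delta(a_1,\dots,a_6)^4$;
\item[(S4)] $\Delta(a_0,a_2,\dots,a_8)=\Delta(a_1,\dots,a_8)^4$.
\end{enumerate}
One more explicit relation gives a presentation of $\Mod(\Sigma_g)[\phi]$.
\end{theoremA}

In Matsumoto's notation, (S3) and (S4) read $\Delta(A_7)^2=\Delta(A_6)^4$ and $\Delta(E_8)=\Delta(A_8)^4$. The method also covers higher spin structures.

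\begin{theoremB}[see Theorem \ref{thm:higher}]
Let $g\ge8$, let $r\ge2$ divide $2g-2$, and let $\phi$ be any $r$-spin structure on $\Sigma_g$. Then $\Mod(\Sigma_g)[\phi]$ is the quotient of the Artin group of an explicit tree with at most $2g+1$ vertices by five relations. The generators are Dehn twists.
\end{theoremB}

Theorem A does not cover genus $3$ and $4$, where the even case is treated in \cite{Bi}. In Theorem B, four of the relations are specified geometrically and are not spelled out as words.

Our proofs do not use the presentation of \cite{Bi}. In Section \ref{sec:complex} we show that the arcs of a fixed winding number span a simply connected subcomplex of the disordered arc complex of Harr--Vistrup--Wahl \cite{HVW}. Section \ref{sec:homology} compares second homology groups with their stable values. In Section \ref{sec:pres} we show that our relations define a central extension of the stabilizer, and then that this extension is trivial. Closed surfaces are treated in Section \ref{sec:closed}.

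The key point is that centrality can be proved without knowing a presentation in any genus: it is enough to lift one free group of push maps equivariantly. Push subgroups and arcs of fixed winding number were used to prove generation in \cite{Sa,CS}. Central extensions defined by braid relations appear in the work of Gervais \cite{Ge}.

\section{Spin mapping class groups}

Surfaces are compact, connected and oriented, and mapping classes fix the boundary pointwise. We write $t_c$ for the Dehn twist along $c$, and $N(\cdot)$ for a regular neighborhood.

\subsection{Spin structures and their stabilizers}

Let $r\ge2$ or $r=0$. An \emph{$r$-spin structure} on $S$ is a class $\phi\in H^1(UTS;\Z/r)$ with value $1$ on the fiber. For $r=0$ it is a \emph{framing}. It assigns a winding number $\phi(c)$ to each oriented simple closed curve. We have $\phi(t_cd)=\phi(d)+(d\cdot c)\phi(c)$, and the winding numbers of the oriented boundary curves of a subsurface add up to its Euler characteristic. Arcs with the same ends on $\partial S$ have winding numbers defined up to a common constant, and the twist formula holds for them too.

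We let $\Gamma(S)=\Mod(S)[\phi]$ be the group of mapping classes preserving the winding numbers of all curves and arcs. The condition on arcs is automatic if $\partial S$ is connected. A curve is \emph{admissible} if it is nonseparating and has winding number $0$. For even $r$, including $r=0$, the function $q=\phi+1$ induces a quadratic form on $H_1(S;\Z/2)$.

\begin{theorem}[{\cite[Theorem 2.9]{RW}}]\label{thm:orbits}
Let $S$ have nonempty boundary and genus at least $2$, or at least $1$ if $r=2$. The $r$-spin structures with a given boundary condition, if there are any, form one $\Mod(S)$-orbit for odd $r$ and two orbits for even $r$. These are distinguished by the generalized Arf invariant
\[
\sum q(x_i)q(y_i)+\sum q(\rho_k)q(\partial_k),
\]
where $x_i,y_i$ is a geometric symplectic basis and the $\rho_k$ are disjoint arcs in its complement joining one boundary component to the others, $\partial_k$.
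\end{theorem}

\begin{theorem}\label{thm:known}
Let $S$ have nonempty boundary.
\begin{enumerate}
\item If $r=0$ and $S$ has genus at least $5$, then $\Gamma(S)$ is generated by admissible twists. If $S$ is a regular neighborhood of admissible curves that pairwise meet at most once, and whose intersection graph is a tree containing $E_6$, then their twists suffice \cite[Theorem B and Sections 4--5]{CS}.
\item If $r=0$ and the genus is large, then $H_1(\Gamma(S))=\Z/24$ and $H_2(\Gamma(S))=0$ \cite{RW}.
\item If $r=2$ and the genus is large, then $H_1(\Gamma(S))=\Z/4$ \cite{Har,RW}.
\end{enumerate}
\end{theorem}

In (2), the stable homology is that of a component of $\Omega^2Q_0S^0$. This space has $\pi_1=\Z/24$ and $\pi_2=\pi_4^s=0$, which gives the vanishing of $H_2$.

\subsection{Change of coordinates}

\begin{lemma}\label{lem:ccp}
Let $\partial S\neq\emptyset$. Let $Z\subset S$ be a possibly disconnected subsurface whose complement is connected and has genus at least $2$, or at least $1$ if $r=2$.
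\begin{enumerate}
\item If $h\in\Mod(S)$ preserves the winding numbers of the curves in $Z$ and of the arcs in $Z$ with ends on $\partial S$, then $h$ agrees on $Z$ with an element of $\Gamma(S)$.
\item If $Z$ lies in the interior of $S$, then every $r$-spin structure on $Z$ is the restriction of $h^*\phi$ for some $h\in\Mod(S)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix a structure on $Z\cup\partial S$. Gluing maps the orbits of its extensions to the complement to the orbits of structures on $S$. This map is bijective by Theorem \ref{thm:orbits}, because changing the parity of a one-holed torus in the complement changes both invariants. Injectivity gives (1), and surjectivity gives (2).
\end{proof}

\subsection{Artin groups and push maps}

A system of curves that pairwise meet at most once, with intersection graph $T$, defines a homomorphism from the Artin group $A(T)$ to $\Mod(N(T))$. We use the same letter for a vertex, its curve and its twist.

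In type $D_n$, one boundary component $f=f(v,v')$ cobounds a pair of pants with the two leaves $v,v'$ of the fork. We call it the \emph{fork curve}. If $e,e'$ denote the remaining boundary components, then \cite{Ma,LP}
\begin{equation}\label{eq:delta}
\begin{gathered}
\Delta(A_{2k})^4=t_e,\qquad \Delta(A_{2k+1})^2=t_et_{e'},\qquad \Delta(E_8)=t_e,\\
\Delta(D_{2k+1})^2=t_f^{2k-1}t_e,\qquad \Delta(D_{2k+2})=t_f^{k}t_et_{e'}.
\end{gathered}
\end{equation}
In types $A_n$ and $E_6$, conjugation by $\Delta$ reflects the diagram.

Let $\bar S$ be obtained from $S$ by capping a boundary component $f$ with a disk, with $\chi(\bar S)<0$. The kernel of $\Mod(S)\to\Mod(\bar S)$ is the group $\pi_1(UT\bar S)$ of \emph{pushes} of $f$ \cite[Section 4.2]{FM}. The fiber corresponds to $t_f^{\pm1}$. The tangent lift of a simple loop corresponds to $t_ct_{c'}^{-1}$, where $c,c'$ are the two curves parallel to it.

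Suppose that $\phi$ extends over $\bar S$ and that $\partial\bar S\neq\emptyset$. A push $\gamma$ changes the winding number of an arc from $f$ to $\partial\bar S$ by $\pm\phi(\gamma)$, and preserves those of closed curves. So the pushes in $\Gamma(S)$ form the kernel of $\phi\colon\pi_1(UT\bar S)\to\Z/r$. For $r=0$ this is a copy of $\pi_1(\bar S)$, the group of \emph{framed pushes}.

\begin{theorem}[{\cite{PV}, \cite[Proposition 2.3]{CP}}]\label{thm:D}
Let $C=(v_1,\dots,v_k)$ be a chain, and let $D=C\cup\{v_1'\}$ be of type $D_{k+1}$ with fork $v_1,v_1'$. The kernel of the retraction $A(D)\to A(C)$, $v_1'\mapsto v_1$, is free on $x_1=v_1'v_1^{-1}$ and $x_i=v_i*x_{i-1}$ for $2\le i\le k$.
\end{theorem}

Frame $N(D)$ so that its curves are admissible. The framing extends over a disk capping the fork curve, and the capped surface is a copy of $N(C)$. The $x_i$ are the framed pushes along a free basis of $\pi_1(N(C))$. So the kernel in the theorem is identified with $\pi_1(N(C))$, equivariantly for $A(C)$.

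\section{The spin arc complex}\label{sec:complex}

In this section and the next, $r\in\{0,2\}$.

\subsection{Definition and first properties}

Mark two disjoint intervals $I_0,I_1\subset\partial S$, lying on $\nu\in\{1,2\}$ boundary components. If $r=2$, we assume that there are no other boundary components. The \emph{rank} of $S$ is $n=2g+\nu-1$.

The \emph{disordered arc complex} $X(S)$ has as simplices the isotopy classes of systems of disjoint arcs from $I_0$ to $I_1$ that have connected complement, and that the orientation of $\partial S$ orders in the same way at both ends. We write simplices as increasing words $\sigma=\alpha_0\cdots\alpha_p$. The group $\Mod(S)$ is transitive on $p$-simplices for each $p$.

\begin{theorem}[{\cite[Theorem C]{HVW}}]\label{thm:hvw}
The complex $X(S)$ is $\frac{n-4}{3}$-connected.
\end{theorem}

Let $S_\sigma$ be $S$ cut along $\sigma$, marked by the parts of $I_0$ and $I_1$ that come after $\sigma$. It has rank $n-|\sigma|$, and $X(S_\sigma)$ consists of the $\tau$ for which $\sigma\tau$ is a simplex. Let $N_\sigma$ be a neighborhood of $\sigma$ and of the two subintervals spanned by its endpoints. It has rank $|\sigma|-1$, and the join of $X(N_\sigma)$ and $X(S_\sigma)$ maps to $X(S)$.

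For an edge $\alpha\beta$, the surface $N_{\alpha\beta}$ is an annulus. Its core $c$ meets each of the two arcs once, $\beta=t_c^{\pm1}\alpha$, and $\phi(c)=\pm(\phi(\beta)-\phi(\alpha))$. Conversely, if a nonseparating curve $c$ meets a vertex $\alpha$ once, then $\alpha$ and $t_c^{\pm1}\alpha$ are adjacent.

Fix a value of the winding number. Vertices with this value are \emph{good} and the others are \emph{bad}. The \emph{spin arc complex} $Y(S)$ is the full subcomplex on the good vertices. The same value is used for $S_\sigma$ and $N_\sigma$.

\begin{lemma}\label{lem:nonempty}
If $n\ge3$, then $Y(S)$ is nonempty.
\end{lemma}

\begin{proof}
After cutting along arcs, we may assume that $S=\Sigma_1^2$ and $\nu=2$. The boundary winding numbers add up to $-2$. Twisting along the boundary therefore shows that the set of winding numbers of vertices is invariant under translation by $2$.

Cut $S$ into two pairs of pants along two nonseparating curves. Each pair of pants has a boundary curve of odd winding number. Such a curve meets some vertex once, and twisting along it changes the parity.
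\end{proof}

\subsection{Connectivity}

\begin{lemma}\label{lem:six}
If $r=2$ and $n=6$, then $Y(S)$ is connected.
\end{lemma}

\begin{proof}
Here $S=\Sigma_3^1$. Every curve of even winding number is admissible, and we call the other curves \emph{odd}. We use two facts.
\begin{enumerate}
\item[(a)] If an admissible curve meets a good arc $y$ at most once, its twist preserves the component of $y$.
\item[(b)] Two good arcs in the annulus $N_\sigma$ of an edge $\sigma$ lie in the same component, since $Y(S_\sigma)\ne\emptyset$.
\end{enumerate}

A \emph{frame} is a system $F$ of seven disjoint arcs $\alpha_0,\dots,\alpha_6$ from $I_0$ to $I_1$, in this order at both ends, such that $S$ deformation retracts to their union with $I_0\cup I_1$. Its proper subsets are simplices, and every vertex lies in a frame. Let $c_i$ be the core of $N_{\alpha_{i-1}\alpha_i}$. Let $d$ be a curve parallel to the boundary component of $N_{\alpha_0\cdots\alpha_3}$ that meets $I_0$. These are the Humphries curves, so any two frames are related by a sequence of moves $F\mapsto t_{c_i}F$ and $F\mapsto t_dF$ and their inverses.

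The first move interchanges the types, good or bad, in positions $i-1$ and $i$. Let $k$ be the number of bad arcs among the first four. If $k$ is odd, then $d$ is admissible. If $k$ is even, then $d$ is odd and $t_d$ reverses the first four types.

Let $[F]$ be the component containing the good arcs of $F$. If there are none, put $[F]=[t_dF]$. It suffices to show that no move changes $[F]$.

Consider $t_{c_i}$. If $F$ has a good arc, either some good arc is unchanged or (b) applies. If it has none, apply (a) to $c_i$ and $t_d\alpha_0$.

Consider $t_d$. We may assume that $\alpha_4,\alpha_5,\alpha_6$ are bad, as they are unchanged. If $k$ is odd, (a) applies. If $k=4$, the claim is the definition. If $k=0$, apply (b) to $\alpha_0$ and $t_d^2\alpha_0$.

Let $k=2$. Among the first four arcs choose a good arc $y$ next to a bad one, and let $c$ be the core of their annulus. It is odd. One of the arcs $t_dt_c^{\pm1}y$ is a good arc of $t_dF$, and by (b) both lie in the component $[t_dF]$.

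Let $d'$ be parallel to the boundary component of $N_{\alpha_0\cdots\alpha_5}$ that meets $I_0$. It cobounds a pair of pants with $d$ and $c_5$, so $c_5$ and $d'$ are both admissible. The arc $y$ crosses $d'$, $d$ and $c$ once each, in this order. A neighborhood of $d$, $c$ and the subarc of $y$ between them is a second pair of pants. Its third boundary curve $c'$ is odd and misses $y$. The union of the two pairs of pants supports a lantern relation
\[
t_dt_xt_z=t_{d'}t_{c_5}t_ct_{c'},
\]
where $x$ surrounds $d'$, $c$ and the subarc of $y$ between them. The curves $x$ and $z$ are admissible, and meet $y$ in zero points and one point respectively. By (a), $t_dt_c^{-1}t_{c'}^{-1}$ preserves the component of $y$. It sends $y$ to $t_dt_c^{-1}y$, so $[F]=[t_dF]$.
\end{proof}

\begin{proposition}\label{prop:conn}
The complex $Y(S)$ is connected if $r=2$ and $n\ge6$, or if $r=0$ and $n\ge8$.
\end{proposition}

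\begin{proof}
Let $n\ge5$. Every good arc lies in some $Y(S_\alpha)$. The complex $X(S)$ is connected, and $Y(S_{\alpha\beta})\ne\emptyset$ for each edge $\alpha\beta$. So any two good arcs are joined by a sequence in which consecutive terms lie in a common $Y(S_\alpha)$.

For $r=2$ we conclude by induction from Lemma \ref{lem:six}. For $r=0$ we iterate until consecutive terms lie in a common $Y(S_\sigma)$ with $S_\sigma$ of rank $4$. Then $|\sigma|\ge4$, so they have a common neighbor in $Y(N_\sigma)$.
\end{proof}

\subsection{Simple connectivity}

\begin{theorem}\label{thm:sc}
The complex $Y(S)$ is simply connected if $r=2$ and $n\ge10$, or if $r=0$ and $n\ge13$.
\end{theorem}

\begin{proof}
Let $L\to Y(S)$ be a covering. A \emph{trivialization} over a subcomplex is a decomposition of the restricted covering into sheets. Over a connected subcomplex there is at most one. A good vertex determines a trivialization over its link. We show that $L$ is trivial over $Y(S_\sigma)$ for $|\sigma|=3,2,1,0$ in turn.

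Put $U=S_\sigma$, which has rank at least $7$. We claim that it suffices to give a trivialization over each $Y(U_\alpha)$, for $\alpha$ a vertex of $X(U)$, such that the two trivializations attached to an edge $\alpha\beta$ agree over $Y(U_{\alpha\beta})$. Indeed, $Y(U_\tau)\ne\emptyset$ for $|\tau|\le3$, so the sets of sheets then form a local system on $X(U)$. By Theorem \ref{thm:hvw} it is constant, with value $M$ say. For a good arc $y$, each $\alpha$ such that $\alpha y$ is an edge identifies the fiber $L_y$ with $M$. These $\alpha$ form a disordered arc complex of rank at least $6$, which is connected, so the identification does not depend on $\alpha$. It is constant along the edges of $Y(U)$, because each of them lies in some $Y(U_\alpha)$. This proves the claim.

For $|\sigma|\le2$ the required trivializations exist by the previous stage. They agree because $Y(U_{\alpha\beta})$ is connected by Proposition \ref{prop:conn}.

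Let $|\sigma|=3$. For each $\alpha$ we use the trivialization determined by a vertex $y(\alpha)$ of $Y(N_{\sigma\alpha})$. If $r=0$, any choice works, because $Y(U_{\alpha\beta})$ is again connected.

Let $r=2$. If $\sigma$ has a good vertex, then $Y(U)$ lies in its link and we are done. So let $\sigma=\alpha_0\alpha_1\alpha_2$ consist of bad arcs. If $\alpha$ is good, put $y(\alpha)=\alpha$. Otherwise put $y(\alpha)=t_d\alpha_0$, where $d$ is parallel to the boundary component of $N_{\sigma\alpha}$ meeting $I_0$. Given an edge $\alpha\beta$, let $c$ be the core of its annulus, and let $t=t_c^{\pm1}$ send $\alpha$ to $\beta$.

If $\beta$ is good, then $y(\alpha)$ and $\beta$ span an edge of $Y(N_{\sigma\alpha\beta})$. The link of this edge contains $Y(U_{\alpha\beta})$, so the trivializations agree.

If $\alpha$ and $\beta$ are bad, then $c$ is admissible, it meets $y(\alpha)$ once, and $y(\beta)=t\,y(\alpha)$. Again the two vertices span an edge of $Y(N_{\sigma\alpha\beta})$.

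Finally, let $\alpha$ be good and $\beta$ bad. Then $\alpha'=t\beta$ is good, and $\beta\alpha'$ is an edge with $U_{\beta\alpha'}=U_{\alpha\beta}$. By the first case, $y(\beta)$ and $\alpha'$ determine the same trivialization over $Y(U_{\alpha\beta})$. So do $\alpha'$ and $\alpha$, because both their links contain the connected complex $Y(S_{\alpha\beta})\supset Y(U_{\alpha\beta})$.
\end{proof}

\subsection{The action of the stabilizer}

\begin{proposition}\label{prop:step}
Let $y$ be a vertex of $X(S)$, and let $c$ be an admissible curve meeting it once.
\begin{enumerate}
\item In the range of Proposition \ref{prop:conn}, $\Gamma(S)$ is generated by $\Gamma(S\setminus y)$ and $t_c$.
\item Let $c'$ be an admissible curve that misses $y$ and meets $c$ once, with $y\cup c\cup c'$ nonseparating. In the range of Theorem \ref{thm:sc}, $\Gamma(S)$ is obtained from $\Gamma(S\setminus y)$ by adding the generator $t_c$ and the relations
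\[
t_ct_{c'}t_c=t_{c'}t_ct_{c'},\qquad [t_c,h]=1\quad\text{for }h\in\Gamma(S\setminus(y\cup c)).
\]
\end{enumerate}
\end{proposition}

\begin{proof}
Define $Y(S)$ by the winding number of $y$. The group $\Gamma(S)$ preserves the order of the vertices of each simplex. By Lemma \ref{lem:ccp} it is transitive on vertices, on edges and on triangles. The stabilizers of $y$ and of the edge $E=\{y,t_cy\}$ are $\Gamma(S\setminus y)$ and $\Gamma(S\setminus(y\cup c))$. This gives (1).

In (2), the arcs $y$, $t_cy$, $t_{c'}t_cy$ span a triangle in the one-holed torus $N(y\cup c\cup c')$. Its edges are $E$, $t_ct_{c'}E$ and $t_{c'}E$. In Brown's presentation \cite{Br}, the edge gives the commutators and this triangle gives the braid relation.
\end{proof}

\section{Low-dimensional homology}\label{sec:homology}

Call a surface \emph{basic} if it has one or two boundary components. We mark it so that each boundary component contains a marked interval. Its rank is then its first Betti number, and cutting along a vertex of $X$ gives another basic surface. Put $n_0=6$ if $r=2$, and $n_0=10$ if $r=0$.

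\begin{lemma}\label{lem:H1}
Let $S$ be basic of rank at least $n_0$. Then $H_1(\Gamma(S))$ is generated by the common class of the admissible twists. This class has order $4$ if $r=2$, and order $24$ if $r=0$.
\end{lemma}

\begin{proof}
Admissible twists are conjugate by Lemma \ref{lem:ccp}. It suffices to show that they generate $\Gamma(S)$ and that the order divides the stated number. The lower bound then follows by embedding $S$ in a surface of large genus and using Theorem \ref{thm:known}.

For $r=0$, generation is Theorem \ref{thm:known}(1). The surface contains a copy of $\Sigma_4^1$ of Arf invariant $0$. By Theorem \ref{thm:orbits}, this is a neighborhood of an admissible configuration of type $E_8$, and also of one of type $A_8$. By \eqref{eq:delta}, its boundary twist is a product of $120$ admissible twists, and also of $144$.

For $r=2$, Proposition \ref{prop:step}(1) reduces us to $S=\Sigma_3^1$. Let $f$ be a nonseparating curve of odd winding number. Cut along $f$ and two disjoint admissible curves to obtain a planar surface. It contains a five-holed sphere bounded by a copy of $f$, three copies $e_1,e_2,e_3$ of the admissible curves, and a curve $e_4$, which is then admissible too. Two lantern relations give, as in \cite[Section 2]{Bi},
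\[
t_f^2\,t_{e_1}t_{e_2}t_{e_3}t_{e_4}=t_{x_1}t_{x_2}t_{x_3}t_{x_4},
\]
where $x_i$ surrounds $f$ and $e_i$ and is admissible. So $t_f^2$ is a word in admissible twists with exponent sum $0$.

The level two subgroup is generated by squares of nonseparating twists; see \cite{Hu}. Indeed, the Torelli group is generated by genus one bounding pair maps \cite{Jo}, which are products of such squares by the chain relation, and squares of transvections generate the level two symplectic group. Moreover $O(q)$ is generated by transvections in dimension $6$ \cite{Di}. Hence admissible twists generate $\Gamma(S)$.

Finally, take a chain $f,c,c'$ with $f$ as above and $c,c'$ admissible. The chain relation can be written as $(t_f^2t_ct_{c'})^3=t_et_{e'}$, and $e,e'$ are admissible. So the order divides $6-2=4$.
\end{proof}

The next proof uses the usual spectral sequence of homological stability; compare \cite{RW,HVW,Si}.

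\begin{proposition}\label{prop:H2}
Let $S=\Sigma_g^1$ with $g\ge5$ if $r=2$, and let $S$ be basic of genus at least $8$ if $r=0$. If $S$ is obtained from a basic surface $S'$ by repeatedly cutting along vertices, then $H_2(\Gamma(S))\to H_2(\Gamma(S'))$ is injective. In particular, $H_2(\Gamma(S))=0$ if $r=0$.
\end{proposition}

\begin{proof}
Write $H(U)=H_2(\Gamma(U))$. Let $U$ be basic of rank $n\ge n_0+3$, and consider the spectral sequence for the action of $\Gamma(U)$ on $X(U)$. By Lemmas \ref{lem:ccp} and \ref{lem:nonempty}, winding numbers identify the orbits of $p$-simplices with $(\Z/r)^{p+1}$ for $p\le4$. The face maps delete entries. Hence $E^2_{p,0}=0$ for $1\le p\le3$.

By Lemma \ref{lem:H1}, the first homology groups of the stabilizers form a constant coefficient system in dimensions $p\le2$, and map onto this system in dimension $3$. Hence $E^2_{1,1}=E^2_{2,1}=0$. Now Theorem \ref{thm:hvw} shows that the sequence
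\begin{equation}\label{eq:coker}
\bigoplus_{\alpha\beta}H(U_{\alpha\beta})\longrightarrow\bigoplus_\alpha H(U_\alpha)\longrightarrow H(U)\longrightarrow0,
\end{equation}
with sums over orbits, is exact at $H(U)$. If $n\ge10$, it is also exact in the middle.

We construct maps $\theta_U\colon H(U)\to H(S)$ for all basic $U$ of rank at least $n_0+1$. They will be invariant under isomorphisms and compatible with the inclusions $U_\alpha\subset U$.

If the rank is $n_0+1$ or $n_0+2$, then $U$ embeds in the interior of $S$ with connected complement, of genus at least $1$ if $r=2$ and at least $2$ if $r=0$. By Lemma \ref{lem:ccp}, there is such an embedding that preserves the structures, and it is unique up to $\Gamma(S)$. Let $\theta_U$ be the induced map.

In higher rank, \eqref{eq:coker} shows that there is at most one compatible map. It also shows, inductively, that one exists, except when $r=2$ and $U=\Sigma_4^2$. In that case there are two possibilities.

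If the boundary winding numbers are even, glue a pair of pants to both boundary curves. The structure extends with either Arf invariant, since $q=1$ on these curves. So $U$ embeds in $S$, and the induced map is compatible.

If they are odd, cap one boundary curve to obtain a spin surface $\bar U$ of rank $8$. Each inclusion $U_\alpha\to\bar U$ is isotopic to an isomorphism. So the composition of $H(U)\to H(\bar U)$ with $\theta_{\bar U}$ is compatible.

By \eqref{eq:coker}, $H(S)$ is generated by classes coming from subsurfaces of rank $n_0+2$, and $\theta_S$ is the identity on these classes. So $\theta_{S'}$ is a left inverse of the map in the statement. The last assertion follows from Theorem \ref{thm:known}(2).
\end{proof}

\section{A finite presentation}\label{sec:pres}

\subsection{The trees}\label{sec:trees}

Let $k,l\ge1$ and $2\le j\le m-2$, with $j\equiv m\pmod2$. The tree $T=T(m,j,k,l)$ consists of a chain $a_1,\dots,a_{m+2l}$, a leaf $a_0$ joined to $a_m$, and a chain $b_1,\dots,b_{2k}$ with $b_1$ joined to $a_j$. Thus $T_{g,j}=T(6,j,1,g-4)$. Let $N(T)$ be a plumbing of annuli along $T$, framed so that all the core curves are admissible.

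The curves $a_{j-1},a_{j+1},\dots,a_{m+1}$ cut $N(a_{j-1},a_j,\dots,a_{m+1})$ into two planar halves. We call the plumbing \emph{standard} if $a_0$ and $b_1$ cross different halves, and \emph{reversed} otherwise. The Garside element of this chain preserves each half. So in a standard plumbing
\begin{equation}\label{eq:C}
[\,b_1,\ \Delta(a_{j-1},\dots,a_m,a_{m+1})*a_0\,]=1.
\end{equation}
In a reversed plumbing the same holds with $a_0$ and $a_{m+1}$ interchanged, and \eqref{eq:C} will then denote that relation.

If $m$ is even and the plumbing is standard, one half of the neighborhood of the chain $a_1,\dots,a_m,a_0$ meets no other curve. It contains a boundary component of $N(T)$, of winding number $-m/2$, which we call the \emph{hole}.

For $T_{g,j}$ we use the standard plumbing, which is $\Sigma_g^2$. The hole has winding number $-3$. Capping it gives $\Sigma_g^1$ with a spin structure $\phi$ for which all the curves are admissible. On this surface $a_0$ is a boundary curve of $N(a_1,\dots,a_5)$. Relation (S2) is \eqref{eq:C}, and (S3) and (S4) follow from \eqref{eq:delta}.

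To compute the Arf invariant, split off the plane spanned by $b_1,b_2$. It contributes $1$, and replaces $a_j$ by $a_j+b_2$, on which $q=0$. Using the symplectic pairs $(a_1+a_3+\dots+a_{2i-1},\,a_{2i})$ for the rest, we get $\lfloor g/2\rfloor$ for $j=2$ and $\lfloor g/2\rfloor+1$ for $j=4$.

\begin{theorem}\label{thm:main}
For $g\ge5$ and $j\in\{2,4\}$, the group $\Mod(\Sigma_g^1)[\phi]$ is the quotient of $A(T_{g,j})$ by \textup{(S2)}, \textup{(S3)} and \textup{(S4)}.
\end{theorem}

For a general tree $T$ as above, let $T_i$ be the subtree on $a_0,\dots,a_{m+i}$ and $b_1,\dots,b_{2k}$, where $0\le i\le2l$. We treat two cases together.
\begin{itemize}
\item \emph{The spin case:} $r=2$, $T=T_{g,j}$ with $g\ge5$, $S_i$ is $N(T_i)$ with the hole capped, and $G$ is the quotient of $A(T)$ by (S2) and (S3).
\item \emph{The framed case:} $r=0$, $N(T_0)$ has genus at least $6$, $S_i=N(T_i)$, and $G$ is the quotient of $A(T)$ by \eqref{eq:C}.
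\end{itemize}

\subsection{Generators for the first subsurface}

\begin{lemma}\label{lem:gen}
The twists of $T_0$ generate $\Gamma(S_0)$.
\end{lemma}

\begin{proof}
The framed case is Theorem \ref{thm:known}(1). In the spin case $S_0=\Sigma_4^1$. Let $H$ be the subgroup generated by the twists. Choose subdiagrams $B\subset D\subset E$ of types $A_4$, $D_5$, $E_6$ as follows:
\[
\begin{array}{llll}
j=2:&B=(a_1,a_2,a_3,a_4),&D=B\cup\{b_1\},&E=D\cup\{b_2\};\\
j=4:&B=(b_1,a_4,a_3,a_2),&D=B\cup\{a_5\},&E=D\cup\{a_6\}.
\end{array}
\]
Let $f$ be the fork curve of $D$. Then $\gamma=\Delta(E)(f)$ is a boundary curve of the neighborhood of the first three curves of $B$. By Theorem \ref{thm:D}, $H$ contains the framed push $P(x)$ of $f$ along every loop $x$ of $N(B)$.

We claim that $t_f^2\in H$. If $j=2$, apply Theorem \ref{thm:D} to the chain $a_1,\dots,a_6,a_0$ with the extra leaf $b_1$. The framed push around the hole becomes $t_f^{\pm2}$ after capping, since the framing has index $\pm2$ there.

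If $j=4$, then \eqref{eq:delta} gives $\Delta(a_1,\dots,a_5,b_1)=t_f^2a_0t_e$, where $e$ is a boundary curve of $N(a_1,\dots,a_4,b_1)$. This curve misses all curves of $E$, so $t_\gamma^2t_e\in H$. The curve $\gamma$ has winding number $\pm1$ in the framing of $N(B)$. For a loop $x$ crossing it once,
\[
(t_\gamma^2t_e)*P(x)=P(t_\gamma^2x)\,t_f^{\pm2}.
\]
This proves the claim, and shows that $t_\gamma^2\in H$ in both cases.

Next, $\Gamma(N(B))\subset H$. By Birman--Hilden theory \cite[Section 9.4]{FM}, the image of $A(B)$ in $\Mod(\Sigma_2)$ is the stabilizer of a Weierstrass point. It has index $6$, so it is the whole odd spin mapping class group. The kernel $\pi_1(UT\Sigma_2)$ also lies in $H$. Its fiber is $\Delta(B)^4$. By the chain relation, $H$ contains $t_\gamma t_{\gamma'}^{-1}$, where $\gamma'$ is the other boundary curve of the $3$-chain. This is the push along the lift of an arc joining the distinguished branch point to another one. Its $A(B)$-conjugates include the lifts of a star of five such arcs, and these generate $\pi_1(\Sigma_2)$.

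The group $\Gamma(N(D))$ is generated by $\Gamma(N(B))$, the framed pushes and $t_f^2$, so it lies in $H$. Now add the curves $b_2,a_5,a_6$ in this order if $j=2$, and $a_6,a_1,b_2$ if $j=4$. We obtain basic surfaces of ranks $6$, $7$ and $8$, the last of which is isotopic to $S_0$. Three applications of Proposition \ref{prop:step}(1) finish the proof.
\end{proof}

\subsection{Lifting the push subgroup}

Capping the fork curve $f=f(a_0,a_{m+1})$ turns $S_1$ into a copy of $S_0$. Hence
\begin{equation}\label{eq:semidirect}
\Gamma(S_1)=\Pi\rtimes\Gamma(S_0),\qquad \Pi=\ker\big(\phi\colon\pi_1(UTS_0)\to\Z/r\big).
\end{equation}

\begin{lemma}\label{lem:push}
There is an $A(T_0)$-equivariant homomorphism $P\colon\Pi\to G$ that lifts the inclusion of $\Pi$ in $\Gamma(S_{2l})$ and sends the push $a_{m+1}a_0^{-1}$ to the word $a_{m+1}a_0^{-1}$.
\end{lemma}

\begin{proof}
We first work in $A(T)$ modulo \eqref{eq:C}, with the group $\pi=\pi_1(N(T_0))$ of framed pushes. Consider the chain $C_0=(a_0,a_m,a_{m-1},\dots,a_j)$. Let $C_1$ be its extension to $a_1$, and $C_2$ its extension to $b_{2k}$. Put $F_i=\pi_1(N(C_i))$. Then $\pi$ is the amalgamated product of $F_1$ and $F_2$ over $F_0$, so Theorem \ref{thm:D} defines a lift $P$ on $\pi$.

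Say that a vertex $v$ of $T_0$ is \emph{compatible with} $x\in\pi$ if $v*P(x)=P(vx)$, and \emph{compatible} if this holds for all $x$. If $v$ commutes with $P(x)$, then it is compatible with $x$, as one sees by projecting to $\Mod(N(T))$. If $v$ is compatible with $x$ and commutes with a compatible vertex $w$, then it is compatible with $wx$.

Every vertex other than $a_{j-1}$ and $b_1$ is compatible. Indeed, for each $i=1,2$, it either belongs to $C_i$ or commutes with all of $C_i\cup\{a_{m+1}\}$.

The vertex $b_1$ is compatible with $F_2$. Assume that the plumbing is standard; otherwise interchange $a_0$ and $a_{m+1}$ in this paragraph. The Garside element in \eqref{eq:C} is
\[
\Delta=\Delta'a_{j-1}a_j\cdots a_{m+1},\qquad \Delta'=\Delta(a_j,\dots,a_{m+1}).
\]
By \eqref{eq:C}, $b_1$ commutes with
\[
\xi=\Delta*(a_{m+1}a_0^{-1})=a_{j-1}(\Delta*a_0)^{-1}.
\]
Let $F'$ be the free group of Theorem \ref{thm:D} for the chain $C_0\cup\{a_{j-1}\}$. Then $\xi$ is the $\Delta'$-conjugate of its last basis element. As $\Delta'$ normalizes both $F_0$ and $F'$, we have $F'=\langle F_0,\xi\rangle$. So $b_1$ is compatible with $F'$. The remaining basis elements of $F_1$ are obtained by applying $a_{j-2},\dots,a_1$. Hence $b_1$ is compatible.

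The basis of $F_2$ is obtained from that of $F_0$ by applying the $b_i$, which commute with $a_{j-1}$. So $a_{j-1}$ is compatible too. This settles the framed case.

In the spin case, $\pi$ is the free product of a copy of $\pi_1(S_0)$ and the cyclic group generated by a loop $\omega$ around the hole. The map $\pi\to\Pi$ sends $\omega$ to $t_f^{\pm2}$, so $\Pi$ is the quotient of $\pi$ in which $\omega$ is made central. We must show that (S3) makes $P(\omega)$ central in $P(\pi)$.

Conjugating (S3) by $\Delta(C_1)$ gives $\Delta(C_1)^2=\Delta(C)^4$, where $C=C_1\setminus\{a_1\}$. On $\pi_1(N(C))$ the two sides act as conjugation by the based boundary loops $\delta$ of $N(C_1)$ and $\varepsilon$ of $N(C)$, respectively. We may take $\omega=\varepsilon^{-1}\delta$, and then $P(\omega)$ centralizes $P(\pi_1(N(C)))$. Since $\omega$ and $\pi_1(N(C))$ generate $F_1$, the element $P(\omega)$ is central in $P(F_1)$.

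All $F_1$-conjugates of $\omega$ therefore have the same image. The vertices of $C_1$ permute these conjugates. One of them, which reaches the hole straight across $a_0$, misses $b_1$ and $b_2$. So $P(\omega)$ commutes with $A(T_0)$. The $A(T_0)$-translates of $F_1$ generate $\pi$, and the claim follows.
\end{proof}

\subsection{A central extension}

\begin{proposition}\label{prop:central}
The homomorphism $G\to\Gamma(S_{2l})$ is surjective and has central kernel.
\end{proposition}

\begin{proof}
Let $H\subset G$ be the image of $A(T_0)$, and let $Z$ be the kernel of $H\to\Gamma(S_0)$. We show first that $Z$ is central in $G$.

By Lemma \ref{lem:push}, $Z$ commutes with $p=a_{m+1}a_0^{-1}$. Like all of $H$, it commutes with $t=a_{m+2}$ and the later generators. Since $a_0$ commutes with $p$ and $t$, the braid relation between $a_{m+1}$ and $t$ reads
\[
tpt=ptp\,a_0.
\]
So $Z$ commutes with $a_0$, and hence with $a_{m+1}$. It is normal in $H$, where every vertex of $T_0$ is conjugate to $a_0$. So it commutes with all the generators.

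By Lemma \ref{lem:gen}, $H/Z\cong\Gamma(S_0)$. This gives a homomorphism $\Gamma(S_0)\to G/Z$ sending each twist of $T_0$ to the corresponding generator. By \eqref{eq:semidirect} and Lemma \ref{lem:push} it extends to $\Gamma(S_1)$, and this group is generated by the twists of $T_1$.

For $i\ge2$, apply Proposition \ref{prop:step} to $S_i$, with $c=a_{m+i}$, $c'=a_{m+i-1}$, and $y$ the cocore of the band added to $S_{i-1}$. The rank is at least $10$ in the spin case, and at least $14$ in the framed case. We have $S_i\setminus y=S_{i-1}$ and $S_i\setminus(y\cup c)=S_{i-2}$. By induction, $\Gamma(S_{i-2})$ is generated by the twists of $T_{i-2}$, and these generators commute with $a_{m+i}$ in $G$. So the homomorphism extends to $\Gamma(S_i)$, and this group is generated by the twists of $T_i$. For $i=2l$ we obtain an inverse of $G/Z\to\Gamma(S_{2l})$.
\end{proof}

\subsection{Capping the hole}

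Let $S$ be a framed surface of genus at least $2$ with two boundary components. Suppose that one of them, $\partial_1$, has winding number $-(r+1)$, where now $r\ge2$ is arbitrary. Capping it gives an $r$-spin surface $\bar S$. Put $\pi=\pi_1(\bar S)$, based in the capping disk. Let
\[
\kappa\colon[\pi,\pi]\longrightarrow\Lambda^2H_1(\bar S)\longrightarrow\Z
\]
be given by the intersection form. It is invariant under mapping classes, and we choose its sign so that it takes the value $h$ on a simple loop that bounds a subsurface of genus $h$ on its left.

\begin{lemma}\label{lem:cap}
The map $\Gamma(S)\to\Gamma(\bar S)$ is onto. Its kernel $K$ projects isomorphically to $\{\gamma\in[\pi,\pi]:\ r+1\text{ divides }2\kappa(\gamma)\}$.
\end{lemma}

\begin{proof}
A push along $\gamma$ changes the winding number of a closed curve $c$ by $\pm r(\gamma\cdot c)$. So every element of $\Gamma(\bar S)$ has a lift preserving the winding numbers of closed curves. The pushes with this property are those lying over $[\pi,\pi]$.

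On the group of all such lifts, the change in winding number of an arc between the two boundary components is a homomorphism $\lambda$ to $\Z$, with kernel $\Gamma(S)$. We have $\lambda(t_{\partial_1})=\pm(r+1)$. On the tangent lift of a simple loop bounding genus $h$ on its left, $\lambda=\pm(r+1-2h)$, with a sign independent of the loop. Such loops generate $[\pi,\pi]$, so $\lambda\equiv\pm2\kappa\pmod{r+1}$ on pushes. This describes $K$.

The values of $\lambda$ on pushes are the multiples of $\gcd(2,r+1)$. If $r$ is odd, then $q(\partial_1)=1$, and invariance of the generalized Arf invariant forces all values of $\lambda$ to be even. So in either case every lift can be corrected by a push.
\end{proof}

A \emph{pair} consists of two simple based loops that meet only at the base point, do not cross there, and have nonseparating union. Standard generators of $\pi$ from different handles form a pair.

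\begin{lemma}\label{lem:normal}
Let $S=N(T_{h,j})$, where $h$ is large and the spin structure on $\bar S$ is even. Then $K$ is normally generated in $\Gamma(S)$ by the relator $\rho_3$ of \textup{(S3)}.
\end{lemma}

\begin{proof}
By \eqref{eq:delta}, $\rho_3$ is a push along a simple loop bounding a subsurface of genus $3$ and Arf invariant $0$. By Theorem \ref{thm:orbits} and Lemma \ref{lem:ccp}, all such loops are equivalent under $\Gamma(S)$, up to orientation. So the normal closure $M$, viewed in $\pi$, is generated by all such loops. In particular, it is normal in $\pi$.

We claim that the loops of a pair $x,x'$ with $q(x)=0$ commute modulo $M$. Choose a simple loop $y$, meeting them only at the base point, so that the outgoing and incoming ends have the cyclic order $x^+,x'^+,x'^-,y^+,x^-,y^-$. Here we reverse $x'$ if necessary. Both $y$ and $y'=x'y$ are simple and cross $x$ once. Both tori $N(x\cup y)$ and $N(x\cup y')$ have Arf invariant $0$.

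In the complement of the three loops choose a subsurface of genus $2$ and Arf invariant $0$, attached to the base point between $y^-$ and $x^+$, with boundary loop $\delta$. With $\delta$ suitably oriented, $M$ contains both $xy^{-1}x^{-1}y\delta$ and $xy'^{-1}x^{-1}y'\delta$. The claim follows.

Choose standard generators $x_i,y_i$ of $\pi$ on which $q$ vanishes, and let $z_i$ be the boundary loop of the $i$-th handle. Modulo $M$, different handles commute, and the product of any three distinct $z_i$ is trivial. So the $z_i$ are equal and central in $\pi/M$, and have order dividing $3$. Hence $M$ has index at most $3$ in $[\pi,\pi]$. Since $M\subset K$, Lemma \ref{lem:cap} gives $M=K$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Write $A_g=A(T_{g,j})$ and $\Gamma_g=\Mod(\Sigma_g^1)[\phi]$. Let $R_g$ be the kernel of the surjection $A_g\to\Gamma_g$, and put $\Lambda_g=R_g/[R_g,A_g]$. By Proposition \ref{prop:central}, it suffices to show that the relators $\rho_3,\rho_4$ of (S3) and (S4) generate $\Lambda_g$. There is an exact sequence
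\begin{equation}\label{eq:five}
H_2(A_g)\to H_2(\Gamma_g)\to\Lambda_g\to\Z\to H_1(\Gamma_g)\to0,
\end{equation}
where the map to $\Z=H_1(A_g)$ is the exponent sum.

Choose $h>g$ as in Lemma \ref{lem:normal}, which is possible by the formula for the Arf invariant. The map $A_h\to\Gamma_h$ factors through the framed group $\Gamma(N(T_{h,j}))$, whose second homology vanishes. So $H_2(\Gamma_h)$ injects into $\Lambda_h$. Proposition \ref{prop:H2} and \eqref{eq:five} now show that $\Lambda_g\to\Lambda_h$ is injective. It remains to prove that $\rho_3$ and $\rho_4$ generate $\Lambda_h$.

Let $R^0$ be the kernel of $A_h\to\Gamma(N(T_{h,j}))$. By Theorem \ref{thm:known} and the analogue of \eqref{eq:five}, $R^0/[R^0,A_h]$ is generated by one element $z$, of exponent sum $24$. We have $R_h/R^0=K$, so by Lemma \ref{lem:normal} the classes of $z$ and $\rho_3$ generate $\Lambda_h$. Write $\rho_4=sz+s'\rho_3$.

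The map $\kappa$ induces a homomorphism on $\Lambda_h$, with $\kappa(z)=0$ and $\kappa(\rho_3)=\pm3$. In $N(a_0,\dots,a_8)\cong\Sigma_4^2$ we have $\rho_4=t_et_{e'}^{-1}$, where $e$ and $e'$ both bound subsurfaces of genus $4$. This is a quotient of two pushes of the hole with the same value $\pm4$ of $\kappa$. So $\kappa(\rho_4)=0$, and $s'=0$. The exponent sum of $\rho_4$ is $120-144=-24$, so $\rho_4=-z$.
\end{proof}

\section{The case of closed surfaces}\label{sec:closed}

If $r\ge2$ divides $2g-2$, capping the boundary gives an exact sequence
\[
1\to\pi_1(UT\Sigma_g)\to\Mod(\Sigma_g^1)[\phi]\to\Mod(\Sigma_g)[\phi]\to1.
\]

\begin{lemma}\label{lem:close}
Let $g\ge5$. Let $e,e'$ be nonseparating curves of winding number $\pm1$ that cobound a pair of pants with $\partial\Sigma_g^1$. Then $t_et_{e'}^{-1}$ normally generates the kernel in $\Mod(\Sigma_g^1)[\phi]$.
\end{lemma}

\begin{proof}
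By Lemma \ref{lem:ccp}, the normal closure contains the tangent lift of every nonseparating simple loop of winding number $\pm1$. Three such loops can bound a pair of pants, and then the product of their lifts generates the fiber. So we may work in $\pi_1(\Sigma_g)$.

A nonseparating simple loop $x$ is crossed once by a simple loop $y$ of winding number $1$. The loops $xy^{\pm1}$ are simple, with winding numbers $\phi(x)\pm1$. By induction, every such $x$ lies in the normal closure.
\end{proof}

\subsection{Spin structures}

Define the words
\begin{align*}
u&=\Delta(a_0,a_4,\dots,a_8)*\big(\Delta(a_0,a_1,\dots,a_7)\,\Delta(a_1,\dots,a_7)^{-2}\big),\\
w&=\Delta(a_0,a_5,a_6,\dots,a_{2g-2})^2,
\end{align*}
and, if $j=4$,
\[
b_3=\Delta(a_1,\dots,a_5,b_1)\,a_0^{-1}\Big(\big(\Delta(a_2,\dots,a_5,b_1,b_2)\,\Delta(a_1,\dots,a_5)\big)*u^{-1}\Big).
\]

\begin{theorem}\label{thm:closed}
For $g\ge5$, the group $\Mod(\Sigma_g)[\phi]$ is the quotient of $A(T_{g,j})$ by \textup{(S2)}, \textup{(S3)}, \textup{(S4)} and
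\begin{equation}\tag{S5}
w=\begin{cases}
u^{g-5}\,\Delta(a_1,a_2,a_3,b_1,b_2)^2&\text{if }j=2,\\
u^{g-3}\,(b_1b_2b_3)^4(a_1a_2a_3)^{-4}&\text{if }j=4.
\end{cases}
\end{equation}
\end{theorem}

\begin{proof}
We use \eqref{eq:delta} to identify the relator of (S5) in $\Mod(\Sigma_g^1)$ with the element of Lemma \ref{lem:close}.

Once the hole is capped, the two essential boundary curves of $N(a_0,\dots,a_7)$ are isotopic to those of $N(a_1,\dots,a_7)$. So the word being conjugated in $u$ is the squared twist along $f(a_0,a_7)$. The conjugating element has type $E_6$; it fixes $a_0$ and $a_6$ and interchanges $a_5$ and $a_7$. Hence $u=t_f^2$, where $f=f(a_0,a_5)$. Also $w=t_f^{2g-7}t_e$, where $f$ and $e$ bound the subsurface $N(a_0,a_5,\dots,a_{2g-2})$ of genus $g-3$.

The curve $f$ lies in the four-holed sphere bounded by $a_0,a_1,a_3,a_5$, and is isotopic to a boundary curve of $N(a_1,a_2,a_3)$. Let $f'$ be the other boundary curve of this chain.

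If $j=2$, then $f$ is the fork curve of $\{a_1,a_2,a_3,b_1,b_2\}$, so the square of its Garside element is $t_f^3t_{e'}$ for a curve $e'$.

If $j=4$, then $\Delta(a_1,\dots,a_5)$ sends $f$ to $f(a_3,a_5)$, and $\Delta(a_2,\dots,a_5,b_1,b_2)$ sends this curve to $f(b_1,a_5)$. So $b_3$ is the twist along the boundary curve of $N(a_1,\dots,a_4,b_1)$ that misses $a_5$. This curve meets $b_2$ once and cobounds a pair of pants with $b_1$ and $f'$. Hence $(b_1b_2b_3)^4=t_{f'}t_{e'}$ for a curve $e'$, while $(a_1a_2a_3)^4=t_ft_{f'}$.

In both cases the right side of (S5) is $t_f^{2g-7}t_{e'}$. The subsurfaces involved glue along $f$, and along $f'$ if $j=4$, to a surface of genus $g-1$ with boundary $e\cup e'$. So $e$ and $e'$ cobound a pair of pants with $\partial\Sigma_g^1$. They are homologous to $f$, hence nonseparating and of odd winding number. Theorem \ref{thm:main} and Lemma \ref{lem:close} finish the proof.
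\end{proof}

\subsection{Higher spin structures}

Let $g\ge8$ and let $r\ge2$ divide $2g-2$. Then $r\le g-3$, $r=g-1$ or $r=2g-2$. Choose a plumbing as follows.
\begin{enumerate}
\item[(i)] If $r\le g-3$, take the standard plumbing of $T(2r+2,j,k,l)$, where $j\in\{2,4\}$, $k+l=g-r-1$, $k$ is odd and $l\in\{1,2\}$.
\item[(ii)] If $r=g-1$, take the reversed plumbing of $T(2g-4,j,1,1)$, where $j\in\{2,4\}$.
\item[(iii)] If $r=2g-2$, take the standard plumbing of $T(2g-5,j,1,1)$, where $j\in\{3,5\}$.
\end{enumerate}

The surface $N(T)$ has genus $g$, and $N(T_0)$ has genus $g-l\ge6$. There are two boundary components in (i) and (ii), and one in (iii). One of them, $\partial_1$, has winding number $-(r+1)$. In (i) it is the hole. In (ii), $N(T_0)$ has a boundary component of winding number $-(g-2)$, and the last handle is attached to it. So the framing induces an $r$-spin structure $\phi$ on $\Sigma_g$.

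For even $r$, the two values of $j$ give different Arf invariants. Indeed, since $k$ is odd, splitting off the span of the $b_i$ changes $q(a_j)$ by $1$. On the span of the $a_i$ this changes the Arf invariant by $q(v_j)$, where $v_j$ is a class with $v_j\cdot a_i=\delta_{ij}$. We may take $v_{j+2}=v_j+a_{j+1}$, and then $q(v_{j+2})=q(v_j)+1$. By Theorem \ref{thm:orbits}, every $r$-spin structure on $\Sigma_g$ is therefore equivalent to one of those just constructed.

Given a pair $x,y$ based at $\partial_1$, orient each loop so that the other lies on its right. Let $\iota(x)$ be the winding number, in the framing of $N(T)$, of the parallel curve on the left of $x$, minus one. The \emph{type} of the pair is $(\iota(x),\iota(y))$. Since $x\cdot y=0$, neither push changes the winding numbers of the curves parallel to the other loop. So the commutator $[x,y]$ of the two pushes preserves the framing.

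\begin{theorem}\label{thm:higher}
The group $\Mod(\Sigma_g)[\phi]$ is the quotient of $A(T)$ by \eqref{eq:C} and the following four relators, for which any representing words may be used:
\begin{enumerate}
\item a word of exponent sum $24$ that is trivial in $\Mod(N(T))$, such as the one given by the $E_8$ and $A_8$ configurations in the proof of Lemma \ref{lem:H1};
\item the commutator of a pair of type $(1,1)$;
\item a framing-preserving push of $\partial_1$ along a simple loop bounding a subsurface of genus $(r+1)/\gcd(2,r+1)$ in cases \textup{(i)} and \textup{(ii)}, and of genus $1$ in case \textup{(iii)};
\item the element of Lemma \ref{lem:close} in cases \textup{(i)} and \textup{(ii)}, and $t_{\partial_1}$ in case \textup{(iii)}.
\end{enumerate}
\end{theorem}

\begin{proof}
By Proposition \ref{prop:central}, relation \eqref{eq:C} defines a central extension of the framed group $\Gamma(N(T))$. By Lemma \ref{lem:H1} and Proposition \ref{prop:H2}, this group has $H_1=\Z/24$ and $H_2=0$. The analogue of \eqref{eq:five} shows that relator (1) generates the kernel. So \eqref{eq:C} and (1) give a presentation of $\Gamma(N(T))$.

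Let $M$ be the normal closure of relator (2). By Lemma \ref{lem:ccp}, pairs of the same type have conjugate commutators. Take three loops $x,x',y$ arranged as disjoint petals with nonseparating union, labeled so that $xx'$ is simple. The values of $\iota$ on them can be prescribed. The pair $xx',y$ has type $(\iota(x)+\iota(x'),\iota(y))$, and
\[
[xx',y]=(x*[x',y])\,[x,y].
\]
Pushing along $x$ does not change the type of the pair $x',y$, because $x\cdot x'=x\cdot y=0$. So if $M$ contains the commutators of two of the types $(s,t)$, $(s',t)$, $(s+s',t)$, it contains those of the third. The same holds in the second variable. Thus $M$ contains the commutator of every pair.

Let $\pi$ be the fundamental group of the surface obtained by capping $\partial_1$, and let $Q$ be its quotient by the image of $M$. The handles of a standard generating set $x_i,y_i$ give pairwise commuting, hence normal, subgroups of $Q$.

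Let $y$ and $y'$ be simple loops that meet a simple loop $x$ only at the base point, and cross it there in the same direction. Then $y'y^{-1}$ is a loop in the surface cut along $x$. The fundamental group of that surface is generated by loops forming a pair with $x$, so $y'y^{-1}$ commutes with $x$ in $Q$. Hence the normal closure of $[x,y]$ in $Q$ depends only on $x$, and by symmetry only on $y$.

Some simple loop crosses both $x_1$ and $x_i$ in this way, so all the $[x_i,y_i]$ have the same normal closure. It lies in every handle subgroup, so it is central. Therefore $[Q,Q]$ is cyclic, generated by a loop bounding genus $1$.

In cases (i) and (ii), it follows from Lemma \ref{lem:cap} that relators (2) and (3) normally generate the kernel of the surjection $\Gamma(N(T))\to\Mod(\Sigma_g^1)[\phi]$. Lemma \ref{lem:close} completes the proof in these cases.

In case (iii), a push along $\gamma$ changes the framing by $2g-2$ times the class dual to $\gamma$, up to sign. So $\Gamma(N(T))\to\Mod(\Sigma_g)[\phi]$ is onto, and its kernel is the preimage of $[\pi,\pi]$ in $\pi_1(UT\Sigma_g)$. This group is normally generated by relators (2), (3) and (4).
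\end{proof}

\end{document}
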